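\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\alt}{\omega'_{\rm alt}}

\begin{document}

\title{{\bf Decimation of the Dyson-Ising Ferromagnet:\\
a Finite-Volume Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract:}
\end{center}
We give a short proof of the theorem of van Enter and Le Ny that, for
$1<\alpha\leq 2$ and at low temperature, every Gibbs measure of the Ising chain
with couplings $|i-j|^{-\alpha}$ has a non-Gibbsian marginal on the even sites.
The proof takes place in finite volume. It deduces the theorem from the phase
transition of the chain by the FKG and Griffiths inequalities and one termwise
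comparison of two series. It needs no global specification, no uniqueness
theorem in a field and no equivalence of boundary conditions. We also determine
exactly when the alternating configuration is a point of essential
discontinuity for the conditional law of the spin at the origin.

\section{Introduction}

This paper concerns the one-dimensional Ising ferromagnet with couplings
$|i-j|^{-\alpha}$, $1<\alpha\leq 2$, and its {\em decimation}, which retains only
the even spins. Van Enter and Le Ny \cite{ELN} showed that at low temperature
no decimated Gibbs measure is quasilocal. Their starting point is that, when the
even spins alternate, the odd spins form a zero-field model of the same kind,
which has its own phase transition. That such a hidden transition can destroy
the Gibbs property goes back to Griffiths and Pearce \cite{GP}, Israel
\cite{Isr}, and van Enter, Fern\'andez and Sokal \cite{VEFS}.

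The difficulty is to show that even spins frozen in a distant annulus select the
hidden phase, whatever lies beyond the annulus. In \cite{ELN} this is done with
the global specifications of Fern\'andez and Pfister \cite{FP}, with uniqueness
of the Gibbs measure in a field (through the Lee-Yang theorem), and with an
equivalence of boundary conditions. The argument is given for the $+$-measure and
then carried over to the other Gibbs measures. The later accounts that we know
\cite{BEEKLR,LN} and the extension to two dimensions \cite{DEL1} follow the same
scheme. It is noted in \cite{DEL2} that the direct analysis of \cite{VEFS} can
replace global specifications.

We keep the alternating configuration and the annuli of \cite{ELN}, and we change
the selection step. Every odd site of the annulus has, at most three steps
towards the origin, an even site where the alternating pattern has been reversed.
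These reversed spins exert a stronger field than the odd spins behind them can.
Used far away, this remark cancels any boundary condition. Used at the inner edge
of the annulus, it produces a $+$-boundary condition. All fields then have the
same sign, so Griffiths' inequality lets us discard the odd spins in between, and
their state never has to be identified. This treats all Gibbs measures at once,
in the full range $\beta>2^\alpha\beta_c$ of \cite{ELN,BEEKLR}.

Two further ideas come from the nearest-neighbour analysis in
\cite[Section 4]{VEFS}. One is to offset an unfavourable exterior by frozen spins
and correlation inequalities. The other is to fix and then release the spin at
the origin, which appears here as the identity (\ref{odds}). Our contribution is
Lemma \ref{key}, which makes these elementary tools sufficient at long range.

Section 2 recalls the definitions and the classical results that we use.
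Section 3 contains the whole proof. Section 4 adds a converse and some comments.

\section{Gibbs Measures, Notation and Classical Results}

\subsection{Quasilocality and Essential Discontinuity}

Let $\Omega=\{-1,+1\}^\Z$, with the product topology. For $S\subset\Z$, let $\F_S$
be the $\sigma$-algebra generated by the spins in $S$. We write $\mu[f]$ for
expectations. A probability measure on $\Omega$ is {\em quasilocal} if it is
consistent with a specification whose kernels map local functions to continuous
functions. Every Gibbs measure of a uniformly absolutely convergent potential is
quasilocal \cite{VEFS}.

\begin{definition}[Essential discontinuity]
A configuration $\omega$ is a point of essential discontinuity at the origin for a
probability measure $\nu$ if no ($\F_{\{0\}^c}$-measurable) version of
$\nu(\sigma_0=-1\mid\F_{\{0\}^c})$ is continuous at $\omega$.
\end{definition}

A quasilocal measure has no such point, because its kernel in the volume $\{0\}$
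provides a continuous version.

\subsection{Dyson-Ising Models and Correlation Inequalities}

Fix $1<\alpha\leq2$ and $\beta>0$. Put $J(n)=\beta|n|^{-\alpha}$ for $n\neq0$, and
$J(0)=0$. For a finite $V\subset\Z$ and a field $h\in\mathbb R^V$, let
$\av{\cdot}_{V,h}$ be the expectation on $\{-1,+1\}^V$ with weights proportional to
$$
\exp\Big(\sum_{\{x,y\}\subset V}J(x-y)\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big).
$$
A boundary condition $\omega\in\Omega$ acts on $V$ through the field
$$
h^V_x(\omega)=\sum_{j\notin V}J(x-j)\,\omega_j,\qquad x\in V.
$$

\begin{definition}[Dyson-Ising model]
A probability measure $\mu$ on $\Omega$ is a Gibbs measure of the Dyson-Ising model
if it satisfies the DLR equations: for every finite $V$ and every function $f$ of
the spins in $V$,
\begin{equation}\label{DLR}
\mu[f\mid\F_{V^c}](\omega)=\av{f}_{V,h^V(\omega)}
\qquad\mbox{for $\mu$-a.e. }\omega.
\end{equation}
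\end{definition}

In particular, $\mu$ gives positive probability to every cylinder. We use the
following standard inequalities (see also \cite[Chapter 3]{FV}), where
$\sigma_A=\prod_{x\in A}\sigma_x$.

\begin{proposition}[Correlation inequalities]\label{corr}\
\begin{enumerate}
\item {\rm (FKG \cite{FKG})} If $f$ is increasing, then $\av{f}_{V,h}$ is
non-decreasing in each $h_x$.
\item {\rm (Griffiths \cite{Gri,KS})} If $h\geq0$ and $A\subset W\subset V$, then
$\av{\sigma_A}_{V,h}\geq\av{\sigma_A}_{W,h}\geq0$.
\end{enumerate}
\end{proposition}

The {\em spontaneous magnetisation}, which is the mean spin of the $+$-measure, is
\begin{equation}\label{mag}
m(\beta)=\inf_{V\ni0,\ V\ {\rm finite}}\av{\sigma_0}_{V,h^V(+)} .
\end{equation}

\begin{proposition}[Phase transition]\label{PT}
{\rm (Dyson \cite{Dys} for $\alpha<2$, Fr\"ohlich and Spencer \cite{FS} for
$\alpha=2$.)} There is $\beta_c=\beta_c(\alpha)\in(0,\infty)$ such that
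$m(\beta)=0$ for $\beta<\beta_c$ and $m(\beta)>0$ for $\beta>\beta_c$.
\end{proposition}

\section{The Decimated Dyson-Ising Model}

\subsection{Set-up: Decimation and Conditional Odds}

The decimation $T:\Omega\to\Omega$ is given by $(T\sigma)_i=\sigma'_i=\sigma_{2i}$.
Let $\mu$ be any Gibbs measure of the Dyson-Ising model, and let $\nu=T\mu$ be its
image. The alternating configuration is $(\alt)_i=(-1)^i$. We work on the original
lattice, where it reads
$$
a_j=(-1)^{j/2},\qquad j\mbox{ even}.
$$

Let $B\in\F_{2\Z\setminus\{0\}}$ have positive probability. The odds of the spin
at the origin given $B$ are
$$
R(B)=\frac{\mu(\sigma_0=-1\mid B)}{\mu(\sigma_0=+1\mid B)} .
$$
They involve only even spins, so they are conditional odds for $\nu$. By
(\ref{DLR}) with $V=\{0\}$, the odds given {\em all} other spins are
$F(\sigma)=\exp\big(-2\sum_jJ(j)\sigma_j\big)$. Hence
$\mu(B\cap\{\sigma_0=-1\})=\mu[F\,\mathbf 1_{B\cap\{\sigma_0=+1\}}]$, that is,
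\begin{equation}\label{odds}
R(B)=\mu\big[F\,\big|\,B\cap\{\sigma_0=+1\}\big].
\end{equation}
In particular $R(B)\leq\sup F<\infty$. On the right of (\ref{odds}) the origin is
frozen at its alternating value $a_0=+1$.

\subsection{Failure of Quasilocality at Low Temperature}

\begin{theorem}\label{main}
Let $1<\alpha\leq2$ and suppose that $m(2^{-\alpha}\beta)>0$, as is the case for
all $\beta>2^\alpha\beta_c$. Then, for every Gibbs measure $\mu$ of the Dyson-Ising
model, $\alt$ is a point of essential discontinuity at the origin for $\nu=T\mu$.
Consequently $\nu$ is neither quasilocal nor Gibbs.
\end{theorem}

We first bound the field acting on a finite set of odd sites, and then insert this
bound in (\ref{odds}). For even $K\geq2$, put
$$
V_K=\{x\mbox{ odd}:|x|\leq K+1\},\qquad
b^K_x=\sum_{y\ {\rm odd},\ y\notin V_K}J(x-y)\quad(x\in V_K).
$$
Thus $b^K$ is the largest field that the other odd spins can exert on $V_K$.

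\medskip\noindent
{\bf Observation} (from \cite{ELN}){\bf :}
For odd $x$, the reflection $j\mapsto2x-j$ of the even sites preserves $J(x-j)$ and
reverses $a_j$. Therefore
\begin{equation}\label{cancel}
\sum_{j\ {\rm even}}J(x-j)\,a_j=0 .
\end{equation}
Also $J(2n)=2^{-\alpha}J(n)$, so the odd sites alone carry a Dyson-Ising model at
inverse temperature $2^{-\alpha}\beta$. In that model $b^K$ is the field of the
$+$-boundary condition. By (\ref{mag}),
\begin{equation}\label{hidden}
\av{\sigma_1}_{V_K,b^K}\geq m(2^{-\alpha}\beta).
\end{equation}

For a sign $s=\pm1$, an even $L\geq2$ and $N\geq L$, consider the cylinders
\begin{align*}
B^s_{L,N}&=\big\{\sigma:\ \sigma_j=a_j\mbox{ for even }j,\ 0<|j|<L;\quad
\sigma_j=s\mbox{ for even }j,\ L\leq|j|\leq N\big\},\\
C^s_{L,N}&=B^s_{L,N}\cap\{\sigma_0=+1\}.
\end{align*}
They put no condition on the odd spins, or on any spin beyond $N$.

\begin{lemma}\label{key}
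For every even $L\geq2$ there are even $M,N\geq L$ such that, for both signs $s$,
all $\omega\in C^s_{L,N}$ and all $x\in V_M$,
$$
s\,h^{V_M}_x(\omega)\ \geq\ g_x:=
\begin{cases}
b^L_x&\mbox{if }x\in V_L,\\
0&\mbox{if }x\in V_M\setminus V_L.
\end{cases}
$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{key}:}
Given $s$, call an even site $j$ {\em reversed} if $a_j=-s$. For odd $x$ and even
$K\geq2$, put
$$
u^K_x=2\sum_{j\ {\rm reversed},\ |j|\geq K}J(x-j).
$$
We claim that
\begin{equation}\label{pair}
u^K_x>b^K_x\qquad\mbox{for all }x\in V_K.
\end{equation}
Indeed, let $y\geq K+3$ be odd. Exactly one of $y-1$ and $y-3$ is reversed; call it
$j(y)$. Then $j(y)\geq K$. Since $x\leq y-2$, we have $0<|x-j(y)|<|x-y|$, and so
$J(x-j(y))>J(x-y)$. The same inequality holds for odd $y\leq-K-3$ with
$j(y)=-j(-y)$. Each reversed site is used at most twice, so summing over $y$ gives
(\ref{pair}).

Now let $\omega\in C^s_{L,N}$ and $x\in V_M$. By (\ref{cancel}),
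\begin{align}
s\,h^{V_M}_x(\omega)
&=\sum_{j\ {\rm even},\ |j|\geq L}J(x-j)\,s(\omega_j-a_j)
+\sum_{y\ {\rm odd},\ y\notin V_M}J(x-y)\,s\,\omega_y\nonumber\\
&\geq\ u^L_x-b^M_x-2\sum_{|j|>N}J(x-j).\label{field}
\end{align}
Here we wrote $s(\omega_j-a_j)=(1-sa_j)-(1-s\omega_j)$. The first bracket is $2$ at
reversed sites and $0$ elsewhere. The second is $0$ for $|j|\leq N$ and at most $2$
beyond.

It remains to choose $M$, and then $N$. On the finite set $V_L$ we have $u^L>b^L$,
by (\ref{pair}) with $K=L$, and $b^M\to0$ as $M\to\infty$. Fix an even $M\geq L$
such that $u^L-b^M>b^L$ on $V_L$, for both signs. On the rest of $V_M$ we have
$u^L\geq u^M>b^M$, by (\ref{pair}) with $K=M$. Thus $u^L-b^M>g$ at every site of
the finite set $V_M$. The last term of (\ref{field}) tends to $0$ as $N\to\infty$,
so every large $N$ will do. \hfill$\diamond$

\medskip\noindent{\bf Proof of Theorem \ref{main}:}
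Given an even $L\geq2$, take $M$, $N$ and $g$ from Lemma \ref{key}. Write $V=V_M$,
$C^\pm=C^\pm_{L,N}$, $R^\pm_L=R(B^\pm_{L,N})$ and
$$
X=2\sum_{x\in V}J(x)\sigma_x,\qquad
c=2\sum_{j\ {\rm even}}J(j)a_j,\qquad
\varepsilon_L=4\sum_{|j|\geq L}J(j).
$$
On $C^\pm$, the sums $2\sum_jJ(j)\sigma_j$ and $c+X$ have the same terms for
$|j|<L$. Therefore
\begin{equation}\label{approx}
e^{-\varepsilon_L}e^{-X}\leq e^cF\leq e^{\varepsilon_L}e^{-X}
\qquad\mbox{on }C^\pm .
\end{equation}
The events $C^\pm$ belong to $\F_{V^c}$. So, by (\ref{DLR}),
$\mu[e^{-X}\mid C^\pm]$ is an average of $\av{e^{-X}}_{V,h^V(\omega)}$ over
$\omega\in C^\pm$. The lemma says that $h^V\geq g$ on $C^+$ and $h^V\leq-g$ on
$C^-$. Since $e^{-X}$ is decreasing, (\ref{odds}), (\ref{approx}) and FKG give
$$
e^{c-\varepsilon_L}R^+_L\leq\av{e^{-X}}_{V,g},\qquad
e^{c+\varepsilon_L}R^-_L\geq\av{e^{-X}}_{V,-g}=\av{e^{X}}_{V,g},
$$
where the equality is spin-flip symmetry. Subtracting,
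\begin{equation}\label{gap}
e^{c+\varepsilon_L}R^-_L-e^{c-\varepsilon_L}R^+_L
\ \geq\ 2\av{\sinh X}_{V,g}
\ \geq\ 4\beta\av{\sigma_1}_{V,g}
\ \geq\ 4\beta\av{\sigma_1}_{V_L,b^L}.
\end{equation}
The last two steps are Griffiths' inequalities, which apply because $g\geq0$. For
the first, the power series of $\sinh$ shows that $\sinh X-2\beta\sigma_1$ is a
combination of products $\sigma_A$ with non-negative coefficients. The second
discards the sites of $V\setminus V_L$. As the $R^\pm_L$ are bounded and
$\varepsilon_L\to0$, (\ref{gap}) and (\ref{hidden}) yield
\begin{equation}\label{jump}
\liminf_{L\to\infty}\,(R^-_L-R^+_L)\ \geq\ 4\beta e^{-c}\,m(2^{-\alpha}\beta)\ >\ 0 .
\end{equation}

Suppose that a version $p$ of $\nu(\sigma'_0=-1\mid\F_{\{0\}^c})$ were continuous
at $\alt$. The numbers $R^\pm_L/(1+R^\pm_L)$ are averages of $p$ over
configurations that agree with $\alt$ for $0<|i|<L/2$, and $p$ does not depend on
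the spin at the origin. Both would therefore tend to $p(\alt)$. The bounded
sequences $R^+_L$ and $R^-_L$ would then have the same limit, contradicting
(\ref{jump}). \hfill$\diamond$

\section{Extensions and comments}

The proof uses no property of $J$ except that it is even, summable and strictly
decreasing on the positive integers. For any such coupling, the conclusion of
Theorem \ref{main} holds as soon as the chain with couplings $J(2n)$ has a positive
spontaneous magnetisation. One only replaces $\beta$ by $J(1)$ in (\ref{gap}).

Proposition \ref{PT} serves only to guarantee the hypothesis
$m(2^{-\alpha}\beta)>0$. For the alternating configuration this hypothesis is also
necessary.

\begin{proposition}\label{converse}
If $m(2^{-\alpha}\beta)=0$, then for every Gibbs measure $\mu$ the conditional
probability $\nu(\sigma'_0=-1\mid\F_{\{0\}^c})$ has a version that is continuous
at $\alt$.
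\end{proposition}

\noindent{\bf Proof:}
Let $2\leq K<L$ be even, and put $X_K=2\sum_{x\in V_K}J(x)\sigma_x$. Let
$B\in\F_{2\Z\setminus\{0\}}$ be any cylinder on which $\sigma_j=a_j$ for all even
$j$ with $0<|j|<L$. On $B\cap\{\sigma_0=+1\}$, the bounds (\ref{approx}) hold with
$X_K$ and $\varepsilon_K$, and (\ref{cancel}) gives
$$
|h^{V_K}_x|\leq\tilde b_x:=b^K_x+2\sum_{|j|\geq L}J(x-j),\qquad x\in V_K.
$$
As before, (\ref{odds}), (\ref{DLR}) and FKG give
$$
e^{-\varepsilon_K}\av{e^{-X_K}}_{V_K,\tilde b}\ \leq\ e^cR(B)\ \leq\
e^{\varepsilon_K}\av{e^{X_K}}_{V_K,\tilde b}.
$$
Let $L\to\infty$, so that $\tilde b\to b^K$, and then let $K\to\infty$. The two
bounds tend to $\rho^+[e^{-X_\infty}]$ and $\rho^+[e^{X_\infty}]$, where $\rho^+$
is the $+$-measure of the model on the odd sites and $X_\infty$ is the uniform
limit of the $X_K$. When the spontaneous magnetisation vanishes, the $+$- and
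$-$-measures coincide \cite{LML}. So $\rho^+$ is spin-flip invariant and the two
limits are equal. Hence $R(B)$ converges as $L\to\infty$, uniformly over the
cylinders $B$ considered. It follows that
$$
p(\omega')=\limsup_{n\to\infty}\
\nu\big(\sigma'_0=-1\,\big|\,\sigma'_i=\omega'_i\mbox{ for }0<|i|\leq n\big)
$$
is continuous at $\alt$. By martingale convergence, $p$ is a version of the
conditional probability. \hfill$\diamond$

\medskip
Proposition \ref{converse} concerns a single configuration. It does not decide
whether $\nu$ is Gibbs for $\beta_c<\beta<2^\alpha\beta_c$, as is expected in
\cite{ELN}.

\begin{thebibliography}{99}

\bibitem{BEEKLR} R. Bissacot, E.O. Endo, A.C.D. van Enter, B. Kimura, A. Le Ny,
W.M. Ruszel. Dyson models under renormalization and in weak fields. In
{\em Sojourns in Probability Theory and Statistical Physics I}, Springer, 2019,
123--137. arXiv:1702.02887.

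\bibitem{DEL1} M. D'Achille, A.C.D. van Enter, A. Le Ny. Decimations for
two-dimensional Ising and rotator models I. arXiv:2105.07950.

\bibitem{DEL2} M. D'Achille, A.C.D. van Enter, A. Le Ny. Decimations for one- and
two-dimensional Ising and rotator models II: continuous versus discrete
symmetries. arXiv:2206.06990.

\bibitem{Dys} F.J. Dyson. Existence of a phase-transition in a one-dimensional
Ising ferromagnet. {\em Comm. Math. Phys.} 12:91--107, 1969.

\bibitem{VEFS} A.C.D. van Enter, R. Fern\'andez, A.D. Sokal. Regularity properties
and pathologies of position-space renormalization-group transformations: scope
and limitations of Gibbsian theory. {\em J. Stat. Phys.} 72:879--1167, 1993.

\bibitem{ELN} A.C.D. van Enter, A. Le Ny. Decimation of the Dyson-Ising
ferromagnet. {\em Stoch. Proc. Appl.} 127:3776--3791, 2017. arXiv:1603.05409.

\bibitem{FP} R. Fern\'andez, C.-E. Pfister. Global specifications and
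nonquasilocality of projections of Gibbs measures. {\em Ann. Probab.}
25:1284--1315, 1997.

\bibitem{FKG} C.M. Fortuin, P.W. Kasteleyn, J. Ginibre. Correlation inequalities
on some partially ordered sets. {\em Comm. Math. Phys.} 22:89--103, 1971.

\bibitem{FV} S. Friedli, Y. Velenik. {\em Statistical Mechanics of Lattice
Systems: a Concrete Mathematical Introduction}. Cambridge University Press, 2017.

\bibitem{FS} J. Fr\"ohlich, T. Spencer. The phase transition in the
one-dimensional Ising model with $1/r^2$ interaction energy.
{\em Comm. Math. Phys.} 84:87--101, 1982.

\bibitem{Gri} R.B. Griffiths. Correlations in Ising ferromagnets I, II.
{\em J. Math. Phys.} 8:478--489, 1967.

\bibitem{GP} R.B. Griffiths, P.A. Pearce. Mathematical properties of
position-space renormalization-group transformations. {\em J. Stat. Phys.}
20:499--545, 1979.

\bibitem{Isr} R.B. Israel. Banach algebras and Kadanoff transformations. In
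{\em Random Fields (Esztergom, 1979)}, Vol. II, North-Holland, 1981, 593--608.

\bibitem{KS} D.G. Kelly, S. Sherman. General Griffiths' inequalities on
correlations in Ising ferromagnets. {\em J. Math. Phys.} 9:466--484, 1968.

\bibitem{LML} J.L. Lebowitz, A. Martin-L\"of. On the uniqueness of the equilibrium
state for Ising spin systems. {\em Comm. Math. Phys.} 25:276--282, 1972.

\bibitem{LN} A. Le Ny. Gibbs measures for long-range Ising models.
arXiv:1911.01860.

\end{thebibliography}

\end{document}
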